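\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Re{\operatorname{Re}}
\def\vol{\mathrm{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{On Complements of Symplectic Hyperplane Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Donaldson and Giroux, every large multiple of an integral symplectic class on a closed 4-manifold is dual to a symplectic surface with Weinstein complement. Auroux found symplectic surfaces dual to such multiples in the 4-torus whose complements are not Weinstein, because the surfaces are disconnected. We show that the complement need not be Weinstein even when the surface is connected and the ambient manifold is simply connected and K\"ahler. For every composite $k$, a smooth quartic in $\C P^3$ contains infinitely many connected symplectic surfaces dual to $k$ times the hyperplane class whose complements have distinct fundamental groups and are not homotopy equivalent to 2-complexes. The surfaces are obtained by braiding together two families of linear tori in a Kummer surface.
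\end{abstract}

\maketitle

\section{Introduction}\label{Section: Introduction}

For a closed symplectic 4-manifold $(M,\omega)$ with $[\omega]$ integral, a \emph{symplectic hyperplane section of degree $k$} is a closed embedded symplectic surface $C\subset M$ that is Poincar\'e dual to $k[\omega]$. If $\omega$ is K\"ahler and $C$ is a complex curve, then $M\setminus C$ is affine, and so has the homotopy type of a 2-complex. Donaldson \cite{Donaldson} constructs symplectic hyperplane sections of every large degree in any $(M,\omega)$, and Giroux \cite[Theorem 3]{Giroux} proves that they can be chosen with Weinstein complement.

For an arbitrary symplectic hyperplane section, Giroux shows that the complement is the interior of a Liouville domain \cite[Proposition 6]{Giroux}. That this domain be Weinstein is sometimes imposed as an additional hypothesis (see \cite[\S2]{DiogoLisi}). It can fail: Auroux found disconnected symplectic hyperplane sections in the standard 4-torus \cite[Proposition 10]{Giroux}. Their complements, like McDuff's domains \cite{McDuff}, have disconnected boundary.

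This leaves the following question (compare the symplectic problems in \cite[Chapter 4]{K3}). Does a \emph{connected} symplectic hyperplane section of a closed 4-manifold always have Weinstein complement? When $M$ is simply connected, neither the homology of the complement nor the covering spaces of $M$ can provide an obstruction. We show that the answer is negative even then, and for a standard K\"ahler form.

\begin{thm}\label{Theorem: Main}
Let $X$ be a K3 surface with a K\"ahler form whose class is integral, primitive, and of square divisible by $4$; for instance, a smooth quartic in $\C P^3$ with the Fubini--Study form. For every composite integer $k$, there are infinitely many connected symplectic hyperplane sections $C\subset X$ of degree $k$ such that
\begin{enumerate}
\item the groups $\pi_1(X\setminus C)$ are pairwise non-isomorphic, and
\item no $X\setminus C$ is homotopy equivalent to a CW complex of dimension at most $2$.
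\end{enumerate}
In particular, none of these complements admits a Weinstein or Stein structure.
\end{thm}

\noindent To prove Theorem \ref{Theorem: Main}, we realize $X$ as a Kummer surface and place in it a variant of Auroux's disconnected section. The homology class of each of its two components is divisible by an integer $m$ within a neighborhood of that component, so the fundamental group of the complement maps onto $\Z/m*\Z/m$. We then connect the components by inserting the product of a circle and a braid. This preserves both the homology class and the symplectic condition, and a suitable braid lets a prescribed quotient of $\Z/m*\Z/m$ survive. The precise statement is as follows.

\begin{thm}\label{Theorem: Groups}
Let $M$ be a K3 surface as in Theorem \ref{Theorem: Main}, or $T^4$ with a constant symplectic form whose class is integral and primitive. Let $G$ be a group generated by two conjugate elements $a$ and $b$ with $a^m=1$, where $m\geq2$. For every $j\geq3$, there is a connected symplectic hyperplane section $C\subset M$ of degree $jm$ and a surjection $\pi_1(M\setminus C)\to G$ taking a meridian of $C$ to $a$. If $G$ is not cyclic, then $M\setminus C$ is not homotopy equivalent to a CW complex of dimension at most $2$.
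\end{thm}

\begin{cor}\label{Corollary: Fillings}
Let $k$ be composite and let $g=2k^2+1$. The Boothby--Wang contact structure on the circle bundle of Euler number $2-2g$ over a surface of genus $g$ has infinitely many Liouville fillings with $c_1=0$ and pairwise non-isomorphic fundamental groups. They all have the integral homology groups of one Stein filling, but none is homotopy equivalent to a Stein surface.
\end{cor}

Products of circles and braids were used by Fintushel and Stern \cite{FintushelStern} to construct homologous, non-isotopic symplectic tori; see \cite{EtguPark} for further examples in the K3 surface. Auroux, Donaldson and Katzarkov \cite{ADK} braid singular symplectic curves along Lagrangian annuli. Park, Poddar and Vidussi \cite{PPV} distinguish symplectic surfaces of higher genus by the fundamental groups of their complements, and Kim and Ruberman \cite{KimRuberman} realize a large class of groups in this way. Our braiding operation comes from this line of work. The constraint here is that the surface be smooth, connected, and dual to a multiple of a symplectic form fixed in advance.

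\subsection{Conventions and Assumptions}
Symplectic surfaces carry their symplectic orientations, and their meridians are positively oriented. Throughout, $e\geq1$ and $j,m\geq2$ are integers, and
\[
k=jm,\qquad t=j-1,\qquad n_+=em,\qquad n_-=etm,\qquad n=n_++n_-.
\]
The braid group $B_n$ acts on $n$-tuples of elements of any group by the Hurwitz moves
\[
\sigma_i:(\ldots,g_i,g_{i+1},\ldots)\longmapsto(\ldots,g_ig_{i+1}g_i^{-1},g_i,\ldots).
\]

\begin{definition}\label{Definition: Mixing}
A braid in $B_n$ is \emph{mixing} if its permutation does not preserve $\{1,\ldots,n_+\}$. For group elements $a$ and $b$, let $\mathbf g(a,b)$ be the $n$-tuple consisting of $n_+$ copies of $a$ followed by $n_-$ copies of $b$.
\end{definition}

\subsection{Organization}
Section \ref{Section: Kummer} gives flat models for the symplectic manifolds in our theorems. In Section \ref{Section: Braided}, we associate a symplectic hyperplane section to each braid in $B_n$. Section \ref{Section: Homotopy} studies the complements of these sections and proves the results above. The facts about braids and groups that are needed there are collected in Section \ref{Section: Algebra}.

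\section{Symplectic Structures on Kummer Surfaces}\label{Section: Kummer}

In this section, we reduce to a symplectic form that is constant in linear coordinates away from sixteen spheres. Let $A=\R^4/\Z^4$, with coordinates $(s,x,y,z)$, and set
\[
\omega=ds\wedge dx+e\,dy\wedge dz,\qquad \vol=ds\wedge dx\wedge dy\wedge dz.
\]
By the normal form for integral alternating forms, each torus in Theorem \ref{Theorem: Groups} is isomorphic to $(A,\omega)$ for some $e$.

Give $A$ the complex structure with holomorphic coordinates $s+iy$ and $x-iez$. Then $\omega=\Re\Omega$, where
\[
\Omega=(ds+i\,dy)\wedge(dx-ie\,dz).
\]
Let $X_e$ be the Kummer surface of $A$, that is, the minimal resolution of $A/\{\pm1\}$. It is a K3 surface, and $\Omega$ induces a nowhere vanishing holomorphic 2-form $\Omega_e$ on it. Put $\omega_e=2\Re\Omega_e$. Let $A^\circ$ be the complement in $A$ of the sixteen fixed points of $-1$, and let $\pi:A^\circ\to X_e$ be the quotient map. It is a double cover of its image, and $\pi^*\omega_e=2\omega$.

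\begin{proposition}\label{Proposition: Kummer}
Every K3 surface with a K\"ahler form whose class is integral, primitive and of square $4e$ is symplectomorphic to $(X_e,\omega_e)$. If a 2-cycle $Z\subset A^\circ$ is dual to $k[\omega]$ in $A$, then $\pi_*Z$ is dual to $k[\omega_e]$ in $X_e$.
\end{proposition}

\begin{proof}
Let $\tau:\hat A\to A$ be the blow-up at the fixed points, and let $\hat\pi:\hat A\to X_e$ be the branched double cover extending $\pi$. From $\hat\pi^*\omega_e=2\tau^*\omega$ and $\hat\pi_*\hat\pi^*=2$ we get
\[
[\omega_e]=\hat\pi_*\tau^*[\omega].
\]
The cycle $Z$ is dual to $k\tau^*[\omega]$ in $\hat A$, so the second assertion follows.

The map $\hat\pi_*\tau^*:H^2(A;\Z)\to H^2(X_e;\Z)$ doubles the intersection form and has primitive image \cite[Chapter VIII, \S5]{BHPV}. Hence $[\omega_e]$ is integral and primitive, with square $4e$. By Yau's theorem \cite{Yau}, $X_e$ has a Ricci-flat K\"ahler metric. This metric is hyperk\"ahler, and after rescaling it, $\omega_e$ is its K\"ahler form for another of its complex structures. With that complex structure, $(X_e,[\omega_e])$ is a primitively polarized K3 surface of degree $4e$.

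Any two primitively polarized K3 surfaces of the same degree are deformation equivalent as polarized surfaces \cite[Chapter 6]{Huybrechts}. On each member of a deformation, the K\"ahler forms in the polarizing class form a convex set. Moser's theorem now gives the first assertion.
\end{proof}

From now on, $M$ is either $(A,\omega)$ or $(X_e,\omega_e)$. When $M=A$, we let $\pi:A^\circ\to M$ denote the inclusion. In both cases $\pi$ takes symplectic surfaces to immersed symplectic surfaces, and it takes cycles dual to $k[\omega]$ to cycles dual to $k$ times the symplectic class of $M$.

\section{Braided Hyperplane Sections}\label{Section: Braided}

In this section, we construct a symplectic hyperplane section $C_\beta\subset M$ of degree $k$ for each $\beta\in B_n$. We begin with a disconnected section. For $M=A$, $e=1$ and $j=2$, it is Auroux's example, up to the choice of coordinates and translates.

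Define circle-valued functions $u=x+y$ and $v=y-tx$ on $A$. Then $du\wedge dv=j\,dx\wedge dy$, and
\begin{equation}\label{Equation: Splitting}
j\omega=\omega_++\omega_-,\qquad\text{where}\qquad
\begin{aligned}
\omega_+&=ds\wedge du+e\,dv\wedge dz,\\
\omega_-&=dv\wedge ds+et\,du\wedge dz.
\end{aligned}
\end{equation}
For $c\in\R/\Z$, consider the following connected linear tori. Each is cooriented by the indicated form $\eta$, which represents its Poincar\'e dual.
\[
\begin{array}{l|c|c}
\text{torus}&\eta&\omega\wedge\eta\\ \hline
T_+(c)=\{v=0,\ z=c\}&dv\wedge dz&\vol\\
P_+(c)=\{u=1/2,\ s=c\}&ds\wedge du&e\,\vol\\
T_-(c)=\{u=0,\ z=c\}&du\wedge dz&\vol\\
P_-(c)=\{v=1/2,\ s=c\}&dv\wedge ds&et\,\vol
\end{array}
\]
The last column shows that the tori are symplectic and that these coorientations agree with their symplectic orientations. For either sign, $T_\pm(c)$ meets $P_\pm(c')$ transversely in $j$ positive points. The involution $-1$ carries $T_\pm(c)$ to $T_\pm(-c)$ and $P_\pm(c)$ to $P_\pm(-c)$. So for $0<c<1/2$, each of the four tori lies in $A^\circ$ and is embedded by $\pi$.

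Let $J_+=[1/8,3/16]$ and $J_-=[5/16,3/8]$, and set
\[
K_\pm=\pi\Big(\bigcup_{c\in J_\pm}\big(T_\pm(c)\cup P_\pm(c)\big)\Big).
\]
The braiding will take place in $R=S^1\times Q$, where $S^1$ is the $s$-circle and
\[
Q=\Big\{|x|\leq\frac1{16t}\Big\}\times D,\qquad
D=\Big\{(y,z):|y|\leq\frac18,\ \frac1{16}\leq z\leq\frac7{16}\Big\}.
\]
Since $R\cap(-R)=\emptyset$, we may identify $R$ with $\pi(R)\subset M$. The line $z=1/4$ divides the interior of $D$ into a lower open rectangle $D_+$ and an upper open rectangle $D_-$. Let $R_\pm\subset R$ be the set of points with $(y,z)\in D_\pm$.

\begin{lem}\label{Lemma: Neighborhoods}
There are disjoint compact codimension zero submanifolds $N_\pm\subset M$ with $K_\pm\subset\operatorname{int}N_\pm$ and $N_\pm\cap R\subset R_\pm$.
\end{lem}

\begin{proof}
The intervals $J_+$, $-J_+$, $J_-$ and $-J_-$ are disjoint in $\R/\Z$. So among the tori making up $\pi^{-1}(K_\pm)$, those of types $T_+$ and $T_-$ have different values of $z$, and those of types $P_+$ and $P_-$ have different values of $s$. Those of types $T_+$ and $P_-$ have different values of $v$, and those of types $T_-$ and $P_+$ have different values of $u$. Thus $K_+\cap K_-=\emptyset$.

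On $R$ we have $|u|,|v|\leq3/16$, so no torus of type $P_\pm$ meets $R$. For $c\in J_\pm$, the torus $T_\pm(-c)$ misses $R$, while
\begin{equation}\label{Equation: Strands}
T_+(c)\cap R=\{y=tx,\ z=c\},\qquad T_-(c)\cap R=\{y=-x,\ z=c\}.
\end{equation}
On these annuli $|y|\leq1/16$. Hence $K_\pm$ is disjoint from the compact set $R\setminus R_\pm$, and sufficiently small neighborhoods of $K_\pm$ have the required properties.
\end{proof}

Choose $n_\pm$ of the tori $T_\pm(c)$ and $m$ of the tori $P_\pm(c)$, with distinct parameters $c\in J_\pm$. Let $Z_\pm\subset A^\circ$ be their union. It is dual to $m\omega_\pm$. Its image $\pi(Z_\pm)\subset K_\pm$ is an immersed symplectic surface whose only singularities are transverse double points, none of which lies in $R$.

\begin{lem}\label{Lemma: Disconnected}
The double points of $\pi(Z_\pm)$ can be resolved, inside $\operatorname{int}N_\pm\setminus R$, to give an embedded symplectic surface $C_\pm$. Moreover:
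\begin{enumerate}
\item $C_+\sqcup C_-$ is a symplectic hyperplane section of degree $k$;
\item $[C_\pm]$ is divisible by $m$ in $H_2(N_\pm;\Z)$;
\item $C_\pm\setminus\operatorname{int}R$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
Near a double point of $\pi(Z_+)$, use the complex coordinates $w_1=s+iu$ and $w_2=v+ietz$, translated so as to vanish at that point. The surface is $\{w_1w_2=0\}$. The form $\omega_+$ is a positive $(1,1)$-form, and $\omega_-=-\Re(dw_1\wedge dw_2)$. By \eqref{Equation: Splitting}, $\omega$ is therefore positive on complex lines. Replace the surface by
\[
\{w_1w_2=\epsilon\chi(|w|)\},
\]
where $\chi$ equals $1$ near $0$ and has small support. For small $\epsilon>0$ the result is smooth and symplectic, since it is a complex curve near the origin and is $C^1$-close to the original surface elsewhere. For $\pi(Z_-)$, use $w_1=s-iv$ and $w_2=u+iez$. Now $\omega_-$ is a positive $(1,1)$-form and $\omega_+=\Re(dw_1\wedge dw_2)$, so the same argument applies.

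Resolving does not change homology classes in $N_\pm$. Since $Z_++Z_-$ is dual to $m(\omega_++\omega_-)=k\omega$, Proposition \ref{Proposition: Kummer} gives (1). The images of the tori $T_\pm(c)$, for $c\in J_\pm$, are homologous in $K_\pm$, and so are the images of the tori $P_\pm(c)$. As $m$ divides $n_\pm$, this gives (2). Finally, removing $\operatorname{int}R$ turns each torus of type $T_\pm$ into an annulus and does not affect the tori of type $P_\pm$. Each of these annuli is joined, by the resolutions, to every torus of type $P_\pm$ with the same sign. This gives (3).
\end{proof}

By \eqref{Equation: Strands}, we have $(C_+\sqcup C_-)\cap R=S^1\times L_0$, where $L_0\subset Q$ consists of $n$ segments at distinct constant heights $z$. We regard $L_0$ as the trivial braid, with $x$ as its parameter and with its strands numbered by increasing $z$. The first $n_+$ strands belong to $C_+$ and the others to $C_-$.

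Given $\beta\in B_n$, represent it by a geometric braid $L_\beta\subset Q$. Thus $L_\beta$ is a union of $n$ disjoint graphs of smooth maps from the $x$-interval to $\operatorname{int}D$, and it coincides with $L_0$ near the two ends of that interval. Define
\[
C_\beta=\big((C_+\sqcup C_-)\setminus R\big)\cup(S^1\times L_\beta).
\]

\begin{proposition}\label{Proposition: Braided}
$C_\beta$ is a symplectic hyperplane section of degree $k$ in $M$. If $\beta$ is mixing, then $C_\beta$ is connected.
\end{proposition}

\begin{proof}
Each annulus of $S^1\times L_\beta$ has a parametrization
\[
(s,x)\longmapsto(s,x,y(x),z(x)),
\]
under which $\omega$ pulls back to $ds\wedge dx$. So $C_\beta$ is symplectic. Its homology class differs from that of $C_+\sqcup C_-$ by the product of $S^1$ with the 1-cycle $L_\beta-L_0$, and this 1-cycle bounds in the ball $Q$. So $C_\beta$ has degree $k$.

If $\beta$ is mixing, one of the annuli joins $C_+\setminus\operatorname{int}R$ to $C_-\setminus\operatorname{int}R$. Both are connected by Lemma \ref{Lemma: Disconnected}, and every annulus is attached to their union. Hence $C_\beta$ is connected.
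\end{proof}

\section{Homotopy Invariants of the Complements}\label{Section: Homotopy}

In this section, we find quotients of $\pi_1(M\setminus C_\beta)$ and use them to obstruct Weinstein structures. A Weinstein 4-manifold or a Stein surface has the homotopy type of a CW complex of dimension at most $2$ (see \cite{CieliebakEliashberg}). We use the following standard consequence of that property.

\begin{lem}\label{Lemma: Obstruction}
Let $C$ be a closed connected oriented surface in a closed connected oriented 4-manifold $M$. If $M\setminus C$ is homotopy equivalent to a CW complex of dimension at most $2$, then all meridians of $C$ represent the same element of $\pi_1(M\setminus C)$.
\end{lem}

\begin{proof}
Let $F$ be the complement of an open tubular neighborhood of $C$, and let $\Gamma=\pi_1(F)$. Poincar\'e--Lefschetz duality gives
\[
H_1(F,\partial F;\Z\Gamma)\cong H^3(F;\Z\Gamma)=0.
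\]
So the universal cover of $F$ has connected boundary, which means that $\pi_1(\partial F)\to\Gamma$ is onto. The boundary $\partial F$ is a principal circle bundle over $C$, and its fiber is central in $\pi_1(\partial F)$. The fiber is therefore central in $\Gamma$. Since $C$ is connected, every meridian is conjugate to the fiber, and hence equal to it.
\end{proof}

We first treat the disconnected section. Choose a base point in $\partial R$ with $s=0$, $x=-1/(16t)$ and $(y,z)=(-1/8,1/4)$. The copy of $D$ through this point meets $C_+\sqcup C_-$ in $n$ points. Let $\mu_1,\ldots,\mu_n$ be the standard meridians of these points. The first $n_+$ of them lie in $\overline{D}_+$ and the others in $\overline{D}_-$. Let $\gamma$ be the $s$-circle through the base point.

\begin{lem}\label{Lemma: Free Product}
If $a$ and $b$ are elements of a group $G$ with $a^m=b^m=1$, there is a homomorphism $\rho:\pi_1(M\setminus(C_+\sqcup C_-))\to G$ with
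\[
(\rho(\mu_1),\ldots,\rho(\mu_n))=\mathbf g(a,b),\qquad\rho(\gamma)=1.
\]
\end{lem}

\begin{proof}
With coefficients in $\Z/m$, there is an exact sequence
\[
H^1(N_\pm\setminus C_\pm,\partial N_\pm)\longrightarrow H^2(N_\pm,N_\pm\setminus C_\pm)\longrightarrow H^2(N_\pm,\partial N_\pm).
\]
The Thom class of $C_\pm$ maps to the Poincar\'e dual of $[C_\pm]$, which vanishes by Lemma \ref{Lemma: Disconnected}(2). So some class in the first group takes the value $1$ on every meridian of $C_\pm$. Represent it by a map of pairs
\[
f_\pm:(N_\pm\setminus C_\pm,\partial N_\pm)\longrightarrow(E_\pm,*),
\]
where $E_\pm$ is a $K(\Z/m,1)$. Since $N_+$ and $N_-$ are disjoint, these maps combine to a map
\[
f:M\setminus(C_+\sqcup C_-)\longrightarrow E_+\vee E_-
\]
that is constant outside $N_+\cup N_-$.

By Lemma \ref{Lemma: Neighborhoods}, $f$ is constant on $\gamma$. For $i\leq n_+$, the loop $\mu_i$ misses $N_-$, so $f$ maps it into $E_+$. There it represents a conjugate of $1\in\Z/m$, which is $1$ itself. In the same way, the remaining $\mu_i$ represent $1\in\pi_1(E_-)$. Compose $f_*$ with the homomorphism $\Z/m*\Z/m\to G$ sending the two generators to $a$ and $b$.
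\end{proof}

\begin{proposition}\label{Proposition: Quotient}
Let $G$ be generated by $a$ and $b$, with $a^m=b^m=1$, and let $\beta\in B_n$ fix $\mathbf g(a,b)$. Then there is a surjection $\pi_1(M\setminus C_\beta)\to G$ taking $\mu_1$ to $a$ and $\mu_n$ to $b$. If in addition $\beta$ is mixing and $a\neq b$, then $M\setminus C_\beta$ is not homotopy equivalent to a CW complex of dimension at most $2$.
\end{proposition}

\begin{proof}
Write $M\setminus C_\beta=U\cup V$, where
\[
U=M\setminus(\operatorname{int}R\cup C_\beta),\qquad V=S^1\times(Q\setminus L_\beta).
\]
The spaces $U$, $V$ and $U\cap V=S^1\times(\partial Q\setminus L_\beta)$ are connected. The space $U$ does not depend on $\beta$ and lies in $M\setminus(C_+\sqcup C_-)$. So the homomorphism $\rho$ of Lemma \ref{Lemma: Free Product} induces $\rho_U:\pi_1(U)\to G$.

The group $\pi_1(V)$ is the product of $\langle\gamma\rangle\cong\Z$ and the free group on $\mu_1,\ldots,\mu_n$. Define $\rho_V:\pi_1(V)\to G$ by sending $\gamma$ to $1$ and $(\mu_1,\ldots,\mu_n)$ to $\mathbf g(a,b)$.

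Let $\mu_1',\ldots,\mu_n'$ be the standard meridians in the opposite end of $Q$, joined to the base point by the segment parallel to the $x$-axis. Together with $\gamma$ and the $\mu_i$, they generate $\pi_1(U\cap V)$. The homomorphisms $\rho_U$ and $\rho_V$ agree on $\gamma$ and on the $\mu_i$. Since $\mu_i'$ is homotopic to $\mu_i$ in the complement of $L_0$, the map $\rho_U$ takes $(\mu_1',\ldots,\mu_n')$ to $\mathbf g(a,b)$. In the complement of $L_\beta$, the tuple $(\mu_1',\ldots,\mu_n')$ is obtained from $(\mu_1,\ldots,\mu_n)$ by the Hurwitz action of $\beta$. As $\beta$ fixes $\mathbf g(a,b)$, the map $\rho_V$ also takes this tuple to $\mathbf g(a,b)$.

Van Kampen's theorem now gives the required homomorphism, which is onto because $a$ and $b$ generate $G$. The last assertion follows from Proposition \ref{Proposition: Braided} and Lemma \ref{Lemma: Obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: Groups}]
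By Section \ref{Section: Kummer}, we may take $M$ to be $A$ or $X_e$. Since $a$ and $b$ are conjugate, $b^m=1$. Since $j\geq3$, we have $n_+\geq m$ and $n_->m$. Lemma \ref{Lemma: Blocks} then provides a mixing braid $\beta$ that fixes $\mathbf g(a,b)$. Apply Propositions \ref{Proposition: Braided} and \ref{Proposition: Quotient} to $C=C_\beta$, noting that $a\neq b$ if $G$ is not cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: Main}]
By Proposition \ref{Proposition: Kummer}, we may take $X=X_e$. Let $p$ be the least prime factor of $k$, and set $m=p$ and $j=k/p$. Then $j\geq3$ unless $k=4$. There are infinitely many primes $\ell\equiv1\pmod p$. For each of them, let $G_{p,\ell}=\langle a,b\rangle$ be the group of Definition \ref{Definition: Affine}. Some mixing braid fixes $\mathbf g(a,b)$, by Lemma \ref{Lemma: Blocks} if $k\neq4$ and by Lemma \ref{Lemma: Dihedral} if $k=4$. Propositions \ref{Proposition: Braided} and \ref{Proposition: Quotient} give a connected symplectic hyperplane section $C^{(\ell)}$ of degree $k$ that satisfies (2), and for which $\Gamma_\ell=\pi_1(X\setminus C^{(\ell)})$ maps onto $G_{p,\ell}$.

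For any connected section $C$ of degree $k$, there is an exact sequence
\[
H_2(X;\Z)\xrightarrow{\ \cdot\,[C]\ }\Z\longrightarrow H_1(X\setminus C;\Z)\longrightarrow H_1(X;\Z)=0.
\]
Since $[C]$ is $k$ times a primitive class, $H_1(X\setminus C;\Z)\cong\Z/k$. By Lemma \ref{Lemma: Finiteness}, each $\Gamma_\ell$ therefore maps onto $G_{p,\ell'}$ for only finitely many $\ell'$. So the groups $\Gamma_\ell$ fall into infinitely many isomorphism classes, and an infinite subfamily satisfies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary: Fillings}]
Let $C$ be any connected symplectic hyperplane section of degree $k$ in a smooth quartic $X$. By the adjunction formula, $C$ has genus $g=2k^2+1$, and $C\cdot C=2g-2$. By \cite[Proposition 6]{Giroux}, $X\setminus C$ is symplectomorphic to the interior of a Liouville domain $F$. Its boundary is the normal circle bundle of $C$, on which the Liouville form is a multiple of a connection form with curvature proportional to the symplectic form of $C$. This is the Boothby--Wang contact manifold in the statement, and $c_1(F)=0$ because $c_1(X)=0$.

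We have seen that $H_1(F;\Z)\cong\Z/k$. The cohomology sequence of the pair $(X,C)$ gives
\[
H_2(F;\Z)\cong H^2(X,C;\Z)\cong\Z^{21+2g},\qquad H_3(F;\Z)\cong H^1(X,C;\Z)=0.
\]
Thus the homology groups of $F$ do not depend on $C$. A smooth complex curve $C$ gives a Stein filling, and the surfaces of Theorem \ref{Theorem: Main} give the required family.
\end{proof}

\begin{remark}
The smallest examples in the quartic have degree $4$ and genus $33$. None of the surfaces in Theorem \ref{Theorem: Main} is a fiber of a Lefschetz pencil. Indeed, the complement of a neighborhood of such a fiber is a Lefschetz fibration over the disk whose fibers have nonempty boundary, so it is built from handles of index at most $2$. Our argument uses both a factorization $k=jm$ and the Kummer model. It does not treat prime degrees or polarized K3 surfaces of degree $2$ modulo $4$.
\end{remark}

\section{The Algebraic Details}\label{Section: Algebra}

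It remains to supply the braids and the groups used in Section \ref{Section: Homotopy}. The first lemma rests on moving a string of entries whose product is trivial, a familiar device in the study of Hurwitz orbits (see the appendix of \cite{FriedVolklein}).

\begin{lem}\label{Lemma: Blocks}
Let $G$ be generated by conjugate elements $a$ and $b$ with $a^m=1$. If $n_+\geq m$ and $n_->m$, then some mixing braid fixes $\mathbf g(a,b)$.
\end{lem}

\begin{proof}
For $g\in G$ with $g^m=1$, write $[g]$ for a block of $m$ consecutive entries equal to $g$. Passing one strand across a block, by $m$ Hurwitz moves, gives the operations
\begin{align}
([g],h)&\longmapsto(g^mhg^{-m},[g])=(h,[g]),\label{Equation: Slide}\\
(h,[g])&\longmapsto([hgh^{-1}],h).\label{Equation: Conjugate}
\end{align}
By \eqref{Equation: Slide} and its inverse, a block can be moved anywhere in a tuple without changing any entry. Now move it to the immediate right of an entry $h$, apply \eqref{Equation: Conjugate}, and move it back to its original position. This is a pure braid that conjugates the block by $h$ and fixes all other entries. Using such braids and their inverses, we can conjugate a block by any element of the subgroup generated by the entries outside it.

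Let $I_+=\{n_+-m+1,\ldots,n_+\}$ and $I_-=\{n_++1,\ldots,n_++m\}$. In $\mathbf g(a,b)$, these positions carry the blocks $[a]$ and $[b]$. The last entry is $b$, and it lies outside both blocks because $n_->m$. So the entries outside $I_-$ generate $G$, and a pure braid changes the block in $I_-$ to $[a]$. The entries outside $I_+$ then generate $G$, so a second pure braid changes the block in $I_+$ to $[b]$. Finally, use \eqref{Equation: Slide} to exchange the two blocks. The resulting tuple is $\mathbf g(a,b)$, and the permutation of the composite braid exchanges $I_+$ and $I_-$.
\end{proof}

\begin{definition}\label{Definition: Affine}
For primes $p$ and $\ell$ with $\ell\equiv1\pmod p$, fix $\zeta\in\F_\ell^\times$ of order $p$. Let $G_{p,\ell}$ be the group of maps $\xi\mapsto\zeta^i\xi+c$ of $\F_\ell$, and set
\[
a(\xi)=\zeta\xi,\qquad b(\xi)=\zeta\xi+1.
\]
\end{definition}

The elements $a$ and $b$ are distinct and have order $p$. They generate $G_{p,\ell}$, since $ba^{-1}$ is translation by $1$. They are conjugate under translation by the fixed point $(1-\zeta)^{-1}$ of $b$.

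\begin{lem}\label{Lemma: Dihedral}
For $a,b\in G_{2,\ell}$ as above, the braid $\sigma_{n_+}^{\ell}$ is mixing and fixes $\mathbf g(a,b)$.
\end{lem}

\begin{proof}
Write $r_c(\xi)=c-\xi$, so that $(a,b)=(r_0,r_1)$. Since $r_cr_{c+1}r_c^{-1}=r_{c-1}$, a Hurwitz move takes $(r_c,r_{c+1})$ to $(r_{c-1},r_c)$. Its $\ell$-th power therefore fixes $(a,b)$. As $\ell$ is odd, the permutation of $\sigma_{n_+}^\ell$ exchanges $n_+$ and $n_++1$.
\end{proof}

Finally, we show that no single complement can account for infinitely many of these groups.

\begin{lem}\label{Lemma: Finiteness}
Let $\Gamma$ be a finitely generated group whose abelianization is finite and cyclic, and let $p$ be prime. Then $\Gamma$ maps onto $G_{p,\ell}$ for only finitely many $\ell$.
\end{lem}

\begin{proof}
Under a surjection $\Gamma\to G_{p,\ell}$, the preimage of the group of translations is a normal subgroup $\Gamma'$ of index $p$ that maps onto $\Z/\ell$. Since the abelianization of $\Gamma$ is cyclic, there is at most one normal subgroup of index $p$, so $\Gamma'$ does not depend on $\ell$. It suffices to show that the finitely generated abelian group $H_1(\Gamma';\Z)$ is finite, for then $\ell$ must divide its order.

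Let $\Gamma'_i$ be the kernel of $\Gamma'\to H_1(\Gamma';\Z/p^i)$. It is characteristic in $\Gamma'$, hence normal in $\Gamma$, and $\Gamma/\Gamma'_i$ is a finite $p$-group with cyclic abelianization. By Burnside's basis theorem this group is cyclic, so its order divides $|H_1(\Gamma;\Z)|$. Thus the orders of the groups $H_1(\Gamma';\Z/p^i)$ are bounded independently of $i$, and $H_1(\Gamma';\Z)$ is finite.
\end{proof}

\end{document}
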